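\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Xb}{\overline{X}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Cyclic covers via proper Morse theory]{Cyclic covers of subvarieties of semi-abelian varieties via proper Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Liu, Maxim and Wang: a generic infinite cyclic cover of a smooth closed $n$-dimensional subvariety of a semi-abelian variety is, up to homotopy, a finite CW complex with $n$-cells attached. The proof applies classical Morse theory to one explicit proper function on the cover, and the finite complex is a sublevel set of that function. Neither Palais--Smale theory nor stratified Morse theory is needed. The same construction gives the refinement of the theorem for very affine manifolds.
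\end{abstract}

\maketitle
\tableofcontents

%=====================================
\section{Introduction}

Let $G$ be a complex {\it semi-abelian variety}, so that there is an exact sequence of algebraic groups
$$1\to T\to G\to A\to 1$$
with $T\cong(\C^*)^m$ and $A$ an abelian variety. Let $X\subset G$ be a smooth connected closed subvariety of dimension $n\geq 1$.

Franecki and Kapranov \cite{FK} proved that $(-1)^n\chi(X)\geq 0$. Liu, Maxim and Wang explained this inequality by the following description of the infinite cyclic covers of $X$. (The word ``generic'' has the same meaning here as in their paper; see Definition \ref{generic}.)

\begin{theorem}[{\cite[Theorem 1.1]{LMW}}]\label{t1}
If $\xi:\pi_1(X)\to\Z$ is a generic homomorphism, then the associated infinite cyclic cover $X^\xi$ has the homotopy type of a finite CW complex with $n$-cells attached, possibly infinitely many. If $\xi$ is onto, $X^\xi$ is connected.
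\end{theorem}

In particular, the integral Alexander modules $H_i(X^\xi;\Z)$ are finitely generated abelian groups for $i\neq n$. This consequence was later reproved and extended by means of perverse sheaves \cite{LMW2}. For the homotopy statement in full generality, we know of no earlier proof other than the original one.

That proof studies a primitive $t:X^\xi\to\R$ of the real part of a holomorphic $1$-form. Unless $X$ is compact, $t$ is not proper, and this creates two difficulties. In order to do Morse theory with $t$, one needs the theory of Palais--Smale \cite{PS}, a circle-valued version of it, and a verification of the Palais--Smale condition. One must then show that a non-compact level set of $t$ has finite homotopy type, which is done with a real algebraic compactification of $G$ and stratified Morse theory.

The purpose of this note is to remove both difficulties at once. We replace $t$ by the {\it proper} function
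$$\varphi=t^2+\lambda(r),$$
where $r$ is an exhaustion function of $X$ and $\lambda(r)$ vanishes on a large compact set. A computation in polar coordinates shows that $dt$ and $dr$ are linearly independent when $r$ is large. Hence all critical points of $\varphi$ with $\varphi>0$ are critical points of $t$, and they have index $n$. The finite complex is then simply the compact manifold $\{\varphi\leq\epsilon\}$.

Beyond textbook material, we use a normal crossing compactification of $X$ and Deligne's description of $H^1(X;\C)$ by logarithmic forms. These two facts also underlie the construction \cite{Ii} of the generalized Albanese map, which is used in \cite{LMW} and is not needed here.

When $G$ is a torus, a function of the same shape on $X$ itself gives the following refinement. It is \cite[Theorem 1.2]{LMW}, with the added information that $X_0$ and the fiber are compact.

\begin{theorem}\label{t2}
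Assume that $G=(\C^*)^m$, and let $\xi$ be the restriction to $\pi_1(X)$ of a generic homomorphism $\pi_1(G)\to\Z$. Then there is a compact submanifold with boundary $X_0\subset X$ such that:
\begin{enumerate}
\item $\xi|_{X_0}$ is induced by a smooth fiber bundle $X_0\to S^1$;
\item up to homotopy, $X$ is obtained from $X_0$ by attaching $(-1)^n\chi(X)$ cells of dimension $n$.
\end{enumerate}
If $X$ has a smooth compactification with $b_1=0$, the same holds for a generic $\xi\in\Hom(\pi_1(X),\Z)$.
\end{theorem}

Several of our ingredients come from earlier work. The $1$-form attached to $\xi$, the incidence variety which controls its zeros, and the computation of their index are as in \cite{LMW}; the case of hyperplane arrangements goes back to Kohno and Pajitnov \cite{KP}. Logarithmic forms with non-zero residue along every boundary divisor were used by Silvotti \cite{Si} and Huh \cite{Hu} to count critical points, and one of Silvotti's proofs is Morse-theoretic. The same condition gives homological finiteness near the divisor in \cite{GLM}. It also controls the behavior at infinity in the Lefschetz theorems of Rodr\'{\i}guez-Guzm\'an \cite{RG} and Yuan Liu \cite{Li}, which extend a theorem of Simpson. Our computation at infinity is the normal crossing analogue of Milnor's observation that the argument of a polynomial has no critical points on small spheres \cite[\S4]{Mi2}. What we add is the function $\varphi$, which turns this computation directly into Theorem \ref{t1}.

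\medskip

The note is organized as follows. Section \ref{morse} contains the Morse-theoretic argument. In Section \ref{main} we state two propositions on logarithmic forms and deduce Theorem \ref{t1}. The two propositions are proved in Section \ref{proofs}. Section \ref{torus}, which is not needed for Theorem \ref{t1}, proves Theorem \ref{t2}.

%=====================================
\section{Proper Morse theory}\label{morse}

\subsection{Preliminaries}
We only need the basic theorem of Morse theory, in the following form.

\begin{theorem}[{\cite[\S3]{Mi}}]\label{classical}
Let $\varphi:M\to[0,\infty)$ be a proper smooth function on a manifold, and suppose that every critical point with $\varphi>0$ is non-degenerate of index $n$. Let $\epsilon>0$ be a regular value. Then $M$ has the homotopy type of $\{\varphi\leq\epsilon\}$ with one $n$-cell attached for each critical point with $\varphi>\epsilon$.
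\end{theorem}

See Theorems 3.1 and 3.2 and Remark 3.3 of \cite{Mi}, and the proof of Theorem 3.5 there for the case of infinitely many critical points. The set $\{\varphi\leq\epsilon\}$ is a compact smooth manifold with boundary, so it has the homotopy type of a finite CW complex.

A zero of a closed real or holomorphic $1$-form is called {\it non-degenerate} if a local primitive has non-degenerate Hessian there. In the real case, the {\it index} of the zero is the index of this Hessian.

\begin{lemma}\label{index}
\begin{enumerate}
\item Let $\eta$ be a closed holomorphic $1$-form on a complex $n$-fold, with only non-degenerate zeros. Then $\Re\eta$ and $\Im\eta$ have the same zeros as $\eta$, and these are non-degenerate of index $n$.
\item Let $f$ be a smooth function on a real $2n$-manifold, and let $x$ be a non-degenerate critical point of index $n$ with $f(x)\neq0$. Then $x$ is a non-degenerate critical point of $f^2$ of index $n$.
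\end{enumerate}
\end{lemma}

\begin{proof}
(1) A complex linear form vanishes if its real part does. In suitable coordinates, the real part of a non-degenerate complex quadratic form is $\Re\sum z_j^2=\sum(x_j^2-y_j^2)$. For $\Im\eta$, replace $\eta$ by $-i\eta$.

(2) At $x$ we have $\Hess(f^2)=2f(x)\Hess(f)$, which has signature $(n,n)$ for either sign of $f(x)$.
\end{proof}

\subsection{A proper function on the infinite cyclic cover}
Let $M$ be a connected manifold, and let $\omega$ be a closed real $1$-form representing a class $\xi\in H^1(M;\Z)=\Hom(\pi_1(M),\Z)$. Integrating $\omega$ from a base point gives a map $\Phi:M\to S^1=\R/\Z$. The infinite cyclic cover associated to $\xi$ is
$$M^\xi=\{(x,t)\in M\times\R \mid \Phi(x)=t \bmod \Z\}.$$
We use the same symbols for functions and forms on $M$ and for their pullbacks to $M^\xi$. Thus $dt=\omega$.

For $R\in\R$, let $\lambda_R:\R\to[0,\infty)$ be the smooth function
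$$\lambda_R(s)=0 \ \text{ for } s\leq R,\qquad \lambda_R(s)=(s-R)e^{-1/(s-R)} \ \text{ for } s>R.$$
Its derivative is positive on $(R,\infty)$, and $\lambda_R(s)\to\infty$ as $s\to\infty$.

\begin{proposition}\label{cover}
Suppose that $\dim_\R M=2n$ and that:
\begin{enumerate}
\item[(a)] every zero of $\omega$ is non-degenerate of index $n$;
\item[(b)] there is a proper smooth function $r:M\to[0,\infty)$ such that $dr\wedge\omega$ has no zeros outside some compact set.
\end{enumerate}
Then $M^\xi$ has the homotopy type of a finite CW complex with $n$-cells attached.
\end{proposition}

\begin{proof}
Choose $R$ so that $dr\wedge\omega$ has no zeros on $\{r\geq R\}$, and put
$$\varphi(x,t)=t^2+\lambda_R(r(x)).$$
This function is proper on $M\times\R$, hence on the closed subset $M^\xi$. On $M^\xi$ we have
$$d\varphi=2t\,\omega+\lambda_R'(r)\,dr.$$
Where $r>R$, we get $d\varphi\wedge\omega=\lambda_R'(r)\,dr\wedge\omega\neq0$, so there are no critical points. Where $r\leq R$, we have $\varphi=t^2$ and $d\varphi=2t\,\omega$. Therefore a critical point $(x,t)$ with $\varphi>0$ satisfies $t\neq0$ and $\omega(x)=0$. The latter forces $r(x)<R$, so $\varphi=t^2$ on a neighborhood of the point. By (a) and Lemma \ref{index}(2), the point is non-degenerate of index $n$. Now apply Theorem \ref{classical} to any regular value $\epsilon>0$.
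\end{proof}

%=====================================
\section{Subvarieties of semi-abelian varieties. Proof of the main theorem}\label{main}

\subsection{Logarithmic forms}
Let $X\subset G$ be as in the Introduction. By Hironaka's theorem \cite{Hi}, there is a smooth projective compactification $\Xb$ of $X$ such that $D=\Xb\setminus X$ is a simple normal crossing divisor (possibly empty), and the projection $X\to A$ extends to a morphism $q:\Xb\to A$. Let $D_1,\dots,D_k$ be the components of $D$, and let $\mu_j$ be a meridian of $D_j$. Set
$$\Gamma=H^0(\Xb,\Omega^1_{\Xb}(\log D)),\qquad \Gamma_0=H^0(\Xb,\Omega^1_{\Xb})\subset\Gamma .$$
We use the following result of Deligne \cite[3.2.13, 3.2.14]{De}: {\it the forms in $\Gamma$ are closed, and taking cohomology classes gives an exact sequence}
$$0\to\Gamma\to H^1(X;\C)\to H^1(\Xb,\mathcal{O}_{\Xb})\to0.$$
By the Hodge decomposition for $\Xb$, the conjugate space $\overline{\Gamma_0}$ maps isomorphically onto the last term. Hence
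\begin{equation}\label{hodge}
H^1(X;\C)=\Gamma\oplus\overline{\Gamma_0}.
\end{equation}

When working near a point $p\in D$, we number the components so that those through $p$ are $D_1,\dots,D_l$, and we choose coordinates $z_1,\dots,z_n$ centered at $p$ with $D_j=\{z_j=0\}$ for $j\leq l$. A form $\eta\in\Gamma$ then reads
\begin{equation}\label{local}
\eta=\frac{1}{2\pi i}\sum_{j=1}^l a_j\frac{dz_j}{z_j}+(\text{a holomorphic form}),\qquad a_j=a_j(\eta)=\int_{\mu_j}\eta .
\end{equation}

\begin{definition}
A form $\eta\in\Gamma$ is {\it good} if $a_j(\eta)\neq0$ for $j=1,\dots,k$, and all zeros of $\eta$ in $X$ are non-degenerate.
\end{definition}

Let $\Gamma_G$ be the space of restrictions to $X$ of the invariant holomorphic $1$-forms on $G$. The next two statements are proved in Section \ref{proofs}.

\begin{proposition}\label{good}
We have $\Gamma_G\subset\Gamma$. Every linear subspace $W$ with $\Gamma_G\subset W\subset\Gamma$ has a non-empty Zariski open subset $U_W$, stable under $\C^*$, which consists of good forms.
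\end{proposition}

\begin{proposition}\label{infinity}
There is a proper smooth function $r:X\to[0,\infty)$ with the following property. If $\eta\in\Gamma$ and all $a_j(\eta)$ are real and non-zero, then $dr\wedge\Re\eta$ has no zeros outside some compact subset of $X$.
\end{proposition}

\subsection{Generic homomorphisms}
Given $\xi\in H^1(X;\R)$, use (\ref{hodge}) to write $\xi=[\alpha+\overline\beta]$ with $\alpha\in\Gamma$ and $\beta\in\Gamma_0$, and put $\eta_\xi=\alpha+\beta\in\Gamma$. Since $\xi$ is real, and $\beta$ and $\overline\beta$ have zero periods on the meridians,
\begin{equation}\label{rep}
[\Re\eta_\xi]=\xi,\qquad a_j(\eta_\xi)=\xi(\mu_j)\in\R .
\end{equation}

\begin{definition}\label{generic}
A homomorphism $\xi:\pi_1(X)\to\Z$ is {\it generic} if $\eta_\xi$ lies in the non-empty Zariski open set $U_\Gamma\subset\Gamma$.
\end{definition}

Genericity in \cite[Section 4]{LMW} is likewise membership of $\eta_\xi$ in a non-empty Zariski open subset of $\Gamma$, where $\Gamma$ is viewed as the space of invariant forms on the Albanese variety of $X$.

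The definition is not vacuous. Indeed, let $L:H^1(X;\C)\to\Gamma$ be the $\C$-linear extension of $\xi\mapsto\eta_\xi$. Its image contains $\Gamma_0$, because $L[\beta+\overline\beta]=2\beta$. Modulo $\Gamma_0$, it agrees with the first projection in (\ref{hodge}). So $L$ is onto, and the generic homomorphisms are the integral points of the non-empty Zariski open cone $L^{-1}(U_\Gamma)\subset H^1(X;\C)$. In particular, there are generic epimorphisms.

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\xi$ be generic, so that $\eta_\xi$ is good. By (\ref{rep}), the form $\omega=\Re\eta_\xi$ represents $\xi$, and the non-zero numbers $a_j(\eta_\xi)$ are real. Hypothesis (a) of Proposition \ref{cover} holds by Lemma \ref{index}(1), and hypothesis (b) holds by Proposition \ref{infinity}. This proves the first assertion. The components of $X^\xi$ correspond to the elements of $\Z/\xi(\pi_1(X))$, which gives the second.
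\end{proof}

%=====================================
\section{Logarithmic forms. Proofs of the two propositions}\label{proofs}

\subsection{Proof of Proposition \ref{good}}
We first consider the periods $a_j$. Let $p\in D$. Over a Zariski open neighborhood $V$ of $q(p)$, the principal $T$-bundle $G\to A$ is a product $V\times(\C^*)^m$, with fiber coordinates $w_1,\dots,w_m$. The vector fields $w_s\,\partial/\partial w_s$ generate the action of $T$, so they are linearly independent invariant vector fields on $G$. An invariant $1$-form $\theta$ takes constant values $c_s$ on them, and every $(c_s)\in\C^m$ occurs. The difference $\theta-\sum c_s\,dw_s/w_s$ is $T$-invariant and vanishes along the fibers, so it is pulled back from $V$.

The restrictions of the $w_s$ to $X$ are rational functions on $q^{-1}(V)$ with all their zeros and poles in $D$. Hence $\theta|_X$ is logarithmic near $p$. This shows that $\Gamma_G\subset\Gamma$, and that for each $D_j$ through $p$,
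$$a_j(\theta|_X)=2\pi i\sum_{s=1}^m c_s\ord_{D_j}(w_s).$$

Now fix $j$, and take $p$ on $D_j$ and on no other component. If all the orders $\ord_{D_j}(w_s)$ were zero, the $w_s$ would be holomorphic and non-zero at $p$. A sequence in $X$ tending to $p$ would then converge in $G$, hence in the closed subset $X$. This is impossible, as $p\notin X$. So each linear function $a_j$ is non-zero on $\Gamma_G$, and therefore on $W$.

For the zeros we use the usual Bertini argument. The forms in $\Gamma_G$ span every cotangent space of $X$, so
$$Z=\{(x,\eta)\in X\times W\mid \eta(x)=0\}$$
is a vector bundle over $X$ of rank $\dim W-n$. Thus $Z$ is a smooth variety with $\dim Z=\dim W$. At $(x,\eta)$, the kernel of the differential of the projection $Z\to W$ is the kernel of the Hessian at $x$ of a local primitive of $\eta$. So the forms with a degenerate zero are exactly the critical values of $Z\to W$. By generic smoothness, their Zariski closure is a proper subset of $W$, and it is clearly stable under $\C^*$. Let $U_W$ be the complement in $W$ of this subset and of the $k$ hyperplanes $\{a_j=0\}$. \qed

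\subsection{Proof of Proposition \ref{infinity}}
Let $\sigma_j$ be a section of $\mathcal{O}_{\Xb}(D_j)$ with divisor $D_j$, and choose Hermitian metrics such that $\|\sigma_j\|\leq1$. The function
$$r=-\sum_{j=1}^k\log\|\sigma_j\|:X\to[0,\infty)$$
is smooth and proper. (If $D$ is empty, then $r=0$ and $X$ is compact.)

Put $\omega=\Re\eta$ and let $p\in D$. In the coordinates of (\ref{local}), modulo forms which are smooth on a full neighborhood of $p$,
$$dr\equiv-\sum_{j=1}^l d\log|z_j|,\qquad \omega\equiv\frac1{2\pi}\sum_{j=1}^l a_j\,d\arg z_j .$$
For $j\leq l$ write $z_j=x_j+iy_j$, and consider the radial and angular vector fields
$$u_j=x_j\partial_{x_j}+y_j\partial_{y_j},\qquad v_j=x_j\partial_{y_j}-y_j\partial_{x_j}.$$
Both vanish at $p$, so the value of a smooth form on either of them tends to $0$ at $p$. Hence, as a point of $X$ tends to $p$,
$$dr(u_j)\to-1,\qquad dr(v_j)\to0,\qquad \omega(u_j)\to0,\qquad \omega(v_j)\to \frac{a_j}{2\pi},$$
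and so
\begin{equation}\label{limit}
(dr\wedge\omega)(u_j,v_j)\longrightarrow-\frac{a_j}{2\pi}\neq0 .
\end{equation}
Thus $D$ has an open neighborhood $N\subset\Xb$ such that $dr\wedge\omega$ has no zeros on $N\cap X$. The complement $\Xb\setminus N$ is a compact subset of $X$. \qed

\medskip

The proof of Theorem \ref{t1} is now complete.

%=====================================
\section{Very affine manifolds}\label{torus}

In this section $G=(\C^*)^m$, with coordinates $w_1,\dots,w_m$. We keep the notations $r$, $u_j$, $v_j$ from the last proof.

\begin{proof}[Proof of Theorem \ref{t2}]
In both cases of the theorem, $\xi=[\eta]$ for a good form $\eta$. In the first case $\eta=\frac1{2\pi i}\sum e_s\,dw_s/w_s$ with $(e_s)\in\Z^m$, and generic means that $\eta\in U_{\Gamma_G}$. In the second case $\Gamma_0=0$, since $b_1$ does not depend on the smooth compactification, and we take $\eta=\eta_\xi$.

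As $[\eta]$ is real, so are the $a_j$, and $\Im\eta$ is exact. Put $\omega=\Re\eta$, and choose $g:X\to\R$ with $dg=-2\pi\Im\eta$. The zeros of $\eta$ are isolated and, by Proposition \ref{infinity}, lie in a compact set. So they are finite in number, and after adding a constant to $g$ we may assume that $g\neq0$ at each of them.

We claim that, for $R$ large enough,
\begin{equation}\label{claim}
(2g\,dg+c\,dr)\wedge\omega\neq0\quad\text{at every point of $\{r\geq R\}$, for every $c>0$}.
\end{equation}
It suffices to check this inequality on a neighborhood, independent of $c$, of each $p\in D$. By (\ref{local}), the function $g-\sum_{j\leq l}a_j\log|z_j|$ extends smoothly near $p$. As in (\ref{limit}), it follows that $(dg\wedge\omega)(u_j,v_j)\to a_j^2/2\pi$. So at all points $x\in X$ close to $p$, and for all $j\leq l$,
$$(dg\wedge\omega)(u_j,v_j)>0,\qquad a_j\,(dr\wedge\omega)(u_j,v_j)<0 .$$
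Moreover, if $x$ is close to $p$, then $a_j\,g(x)\leq0$ for some $j\leq l$. This is clear if both signs occur among $a_1,\dots,a_l$. If they are all positive then $g\to-\infty$ at $p$, and if they are all negative then $g\to+\infty$. For such a $j$ we obtain
$$a_j\,\big((2g\,dg+c\,dr)\wedge\omega\big)(u_j,v_j)<0$$
at $x$, which proves (\ref{claim}). Note that all zeros of $\eta$ then lie in $\{r<R\}$.

Consider the proper function $\psi=g^2+\lambda_R(r)$ on $X$. We have
\begin{equation}\label{psi}
d\psi\wedge\omega\neq0\quad\text{wherever $\psi>0$ and $\eta\neq0$}.
\end{equation}
Where $r>R$, this follows from (\ref{claim}). Where $r\leq R$, we have $\psi=g^2$ and $d\psi\wedge\omega=4\pi g\,\Re\eta\wedge\Im\eta$, and the real and imaginary parts of a non-zero complex linear form are independent.

Near the zeros of $\eta$ we have $\psi=g^2>0$. By (\ref{psi}) and Lemma \ref{index}, the critical points with $\psi>0$ are therefore exactly the zeros of $\eta$, and they are non-degenerate of index $n$. Choose $\epsilon>0$ smaller than all their critical values, and set $X_0=\{\psi\leq\epsilon\}$. By Theorem \ref{classical}, $X$ is obtained up to homotopy from $X_0$ by attaching one $n$-cell for each zero of $\eta$.

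The map $\Phi=\int\omega:X_0\to S^1$ is a submersion, since $\eta$ has no zeros on $X_0$. Its restriction to $\partial X_0=\{\psi=\epsilon\}$ is also a submersion, by (\ref{psi}). As $X_0$ is compact, Ehresmann's theorem shows that $\Phi$ is a fiber bundle. Finally, this gives $\chi(X_0)=0$, so the number of cells is $(-1)^n\chi(X)$.
\end{proof}

\begin{remark}
For very affine $X$, the genericity condition in Theorem \ref{t1} can be made explicit: it is enough that $\xi(\mu_j)\neq0$ for all $j$. In that case, by Proposition \ref{infinity}, the zero locus of $\eta_\xi$ is a compact algebraic subset of an affine variety, so it is finite. Choose disjoint coordinate balls around the zeros. In each ball add to $\Re\eta_\xi$ the exact form $d(b\Re\ell)$, where $b$ is a bump function equal to $1$ near the center and $\ell$ is a small generic complex linear function. The zeros of the new form lie in the open set where it equals $\Re(\eta_\xi+d\ell)$. They are non-degenerate of index $n$ by Sard's theorem and Lemma \ref{index}(1). The form has changed only on a compact set, so Proposition \ref{cover} applies.
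\end{remark}

%=====================================
\end{document}
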